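\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}[1]{\mathcal{#1}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\allowdisplaybreaks

\begin{document}
\title{Sharp Vapnik Cervonenkis entropy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the minimax excess risk of binary classification, with its exact
constant, under an arbitrary concave bound on the VC entropy and an arbitrary
bound on the best error rate. The answer is an explicit integral of the entropy
over all subsample sizes. In the Gaussian regime the same integral is the exact
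worst case uniform deviation, so that empirical risk minimization is
asymptotically minimax. The proofs use no covering numbers. For VC dimension $h$
they give the constant $3/2$ in front of $\sqrt{h/N}$, and the deviation bounds
do not require identically distributed observations.
\end{abstract}
\maketitle

\section{Description of the problem}

A \emph{model} is a family $\{f_\theta : \C{X} \to \C{Y};\ \theta \in \Theta\}$
of measurable classification rules. We take $\Theta$ countable, only to avoid
questions of measurability. We observe independent pairs $Z_i = (X_i,Y_i)$,
$i = 1, \dots, N$, with distributions $P_i$, and put
$$
r(\theta) = \frac1N \sum_{i=1}^N \mathbf{1}\bigl[f_\theta(X_i) \neq Y_i\bigr],
\qquad R(\theta) = \EE\, r(\theta), \qquad R^* = \inf_\theta R(\theta).
$$
Except in section \ref{sec:dev}, $\C{Y} = \{0,1\}$ and all the $P_i$ are equal
to some $P$. Let $\C{N}(X_1^m)$ be the number of distinct vectors
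$[f_\theta(X_i)]_{i=1}^m$. The \emph{VC entropy} of the model is
$$
\C{H}_P(m) = \EE \log \C{N}(X_1^m).
$$
Vapnik and Cervonenkis \cite{VC} showed that the frequencies of the sets
$\{f_\theta = 1\}$ converge uniformly if and only if $\C{H}_P(m) = o(m)$.
We study the quantitative form of their question: \emph{what is the best
bound that can be deduced from the VC entropy?}

The classical bounds look at $\C{N}$ for a single sample size. This size is $2N$
in Vapnik's book \cite{Vapnik}. It is $(k+1)N$ in the paper of Catoni
\cite{Catoni}, who obtained much better numerical values by optimizing the size
$kN$ of the shadow sample. For a model of VC dimension $h$ these bounds are of
order $\sqrt{h \log(N/h)/N}$. Chaining \cite{Dudley,Haussler,Talagrand} removes
the logarithm, at a high price in the constants (see the discussion in
\cite{Baraud}). For instance, Mathiasen, Qian and Zhivotovskiy \cite{MQZ}, who
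recently found the optimal order of the excess risk of VC classes for every
value of $R^*$, use a bound on Rademacher averages which reads $30\sqrt{h/N}$ in
our normalization. The lower bound of Kontorovich and Pinelis \cite{KP} on the
excess risk is asymptotically close to $0.17\sqrt{h/N}$. Sharp constants are
known when the only information used is the cardinality of the model
\cite{CFHHSW,Vovk}. As far as we know, they have not been found for general
entropy functions.

\begin{dfn}
A \emph{profile} is a concave non decreasing function $G$ on $[0,\infty)$ such
that $0 \leq G(t) \leq t \log 2$. For $\rho \in [0,\frac12]$ we put
$$
\C{M}_N(G,\rho) = \sup_{\text{models}}\ \inf_{\hat f}\ \sup_P\
\bigl[ \EE\, R(\hat f) - R^* \bigr].
$$
Here $\hat f$ ranges over all randomized classification rules computed from
$Z_1^N$, $R(\hat f)$ is the probability of an error on a new pair, and $P$
ranges over the distributions such that $R^* \leq \rho$ and
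$\C{H}_P(m) \leq G(m)$ for all $m$.
\end{dfn}

Let $\Psi(u) = -u \log u - (1-u)\log(1-u)$, and let
$\kappa(u) = 1 - \Psi(u)/\log 2$ be the capacity in bits of the binary symmetric
channel with error probability $u$. For $b > 0$ let
$$
\eta(b) = \frac{1}{1+e^b}, \qquad c(b) = \kappa[\eta(b)], \qquad
\gamma(b) = 2 \log \frac{2}{1+e^{-b}}.
$$
Our bound is
$$
B_N(G,\rho) = \inf_{\beta > 0}\ \frac{\beta}{\gamma(\beta)}
\biggl\{ \rho + \frac1N \int_\beta^\infty G\bigl[N c(b)\bigr] \frac{db}{b^2}
\biggr\} - \rho .
$$

\begin{thm}\label{thm:main}
For any $\delta \in (0,1)$ there is a constant $C_\delta$, depending on $\delta$
only, such that for any profile $G$, any $N \geq 1$ and any
$\rho \in [0,\frac12]$,
$$
(1-\delta) B_N(G,\rho) - C_\delta \biggl( \sqrt{\frac{\rho}{N}} + \frac1N \biggr)
\leq \C{M}_N(G,\rho) \leq B_N(G,\rho).
$$
Moreover $B_N(G,\frac12)$ is equal to
\begin{equation}\label{eq:J}
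J_N(G) = \frac1N \int_0^\infty G\bigl[N c(b)\bigr] \frac{db}{b^2}
= \frac{1}{\log 2} \int_0^{1/2} G'\bigl[N \kappa(u)\bigr] du ,
\end{equation}
and
\begin{equation}\label{eq:gauss}
J_N(G) \leq \frac{1}{\sqrt{32 N \log 2}} \int_0^\infty \frac{G(t)}{t^{3/2}}\, dt .
\end{equation}
\end{thm}

The error term has the order of the price for choosing between two rules. The
theorem gives $\C{M}_N \sim B_N$ whenever $B_N$ is large compared with this
price, however $G$ and $\rho$ vary with $N$.

Let now $\C{U}_N(G)$ be the supremum of
$\EE \sup_\theta [R(\theta) - r(\theta)]$ over all models and distributions such
that $\C{H}_P \leq G$. It bounds the expected excess risk of any minimizer of $r$.

\begin{thm}\label{thm:unif}
For any profile $G$ and any $N \geq 1$,
$$
\C{M}_N(G,\tfrac12) \leq \C{U}_N(G) \leq J_N(G) + 1.6\, \frac{G(N)}{N}.
$$
\end{thm}

\begin{cor}\label{cor:asymp}
\textup{(i)} Let $G(t) = d\, \bar G(t/d)$, where $\bar G \neq 0$ is a fixed
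profile for which the integral in \eqref{eq:gauss} is finite. When
$d \to \infty$ and $N/d \to \infty$ \textup{(}the Gaussian regime\textup{)},
$$
\C{M}_N(G,\tfrac12) \sim \C{U}_N(G) \sim
\frac{1}{\sqrt{32 N \log 2}} \int_0^\infty \frac{G(t)}{t^{3/2}}\, dt .
$$
\textup{(ii)} Let $G(t) = \min\{t \log 2, a t^\alpha\}$, with $a>0$ and $\alpha$
fixed. When $N \to \infty$,
\begin{align*}
\C{M}_N(G,\tfrac12) \sim \C{U}_N(G) & \sim \frac{a \log N}{\sqrt{32 N \log 2}},
&& \alpha = \tfrac12,\\
\C{M}_N(G,\tfrac12) & \sim \frac{\alpha a N^{\alpha - 1}}{\log 2}
\int_0^{1/2} \kappa(u)^{\alpha-1} du, && \tfrac12 < \alpha < 1.
\end{align*}
\end{cor}

This is an analogue for classification of Pinsker's theorem \cite{Pinsker}.
In case (i), and in case (ii) with $\alpha = \frac12$, empirical risk
minimization attains the minimax constant.

For models of VC dimension $h$, Sauer's lemma provides a profile for which the
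right-hand side of \eqref{eq:gauss} is $1.497\ldots\sqrt{h/N}$. This constant is
optimal for that profile. We do not determine the best constant under the
stronger assumption that the VC dimension itself is at most $h$. We show that it
lies between $1$ and $1.498$ for Rademacher averages, and between $0.588$ and
$1.498$ for the excess risk.

The proofs exchange, one coordinate at a time, an observation for the value of
the selected rule at a randomly revealed point. The resulting telescoping sum is
the identity of Csisz\'ar and K\"orner \cite{CK}. Comparing a noisy channel with
an erasure channel is a familiar idea in information theory \cite{Nair,Sam}, and
the Shannon entropy of the labels was related to learning curves in \cite{HKS}.
Integrals of information quantities characterize Gaussian and Bernoulli suprema
up to universal constants in the work of Liu and Zadik \cite{Liu,LZ,Zadik}. What
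gives exact constants here is an inequality for a single coordinate along a
filtration, lemma \ref{lem:one}.

Section \ref{sec:trans} deals with a fixed design. Sections \ref{sec:ind} and
\ref{sec:low} prove the two halves of theorem \ref{thm:main}. Section
\ref{sec:dev} treats uniform deviations and proves theorem \ref{thm:unif} and
corollary \ref{cor:asymp}.

\section{The transductive setting}\label{sec:trans}

On a design of $n$ points, the model becomes a non empty set
$A \subset \{0,1\}^n$. Let $A_S$ be its projection on the coordinates
$S \subset \{1,\dots,n\}$, and let $\dist$ be the Hamming distance. Let
$U_1, \dots, U_n$ be uniform on $[0,1]$, independent of each other and of
everything else, and let $S(\lambda) = \{i : U_i \leq \lambda\}$. We put
$$
D_A(\beta) = \beta \int_\beta^\infty
\EE \log \bigl\lvert A_{S(c(b))} \bigr\rvert \frac{db}{b^2}.
$$

\begin{thm}\label{thm:cube}
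For any $\beta > 0$,
\begin{equation}\label{eq:cube}
\sum_{y \in \{0,1\}^n} \exp\bigl[-\beta \dist(y,A)\bigr]
\leq (1+e^{-\beta})^n \exp\bigl[D_A(\beta)\bigr].
\end{equation}
If $\sigma_1, \dots, \sigma_n$ are independent uniform signs,
\begin{equation}\label{eq:rad}
\EE \max_{v \in A} \sum_{i=1}^n \sigma_i v_i
\leq \int_0^\infty \EE \log \bigl\lvert A_{S(c(b))} \bigr\rvert \frac{db}{b^2}.
\end{equation}
\end{thm}

The union bound gives \eqref{eq:cube} with $\log \lvert A \rvert$ in place of
$D_A(\beta)$. As $\beta b^{-2} db$ is a probability measure on $(\beta,\infty)$,
the theorem says that the entropy of the design may be replaced, at no cost, by
an average of the entropies of its subsamples.

\begin{cor}\label{cor:vc}
If $A$ has VC dimension at most $h$, then
$$
\EE \max_{v \in A} \sum_{i=1}^n \sigma_i v_i \leq C_{\mathrm{VC}} \sqrt{hn},
\qquad C_{\mathrm{VC}} = \sqrt{\frac{2}{\log 2}}\, \log(1+\sqrt2) < 1.498.
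$$
No constant smaller than $1$ has this property for all $h$ and $n$.
\end{cor}

We first record some identities. From $\Psi'[\eta(b)] = b$ and
$\Psi[\eta(b)] = b\eta(b) + \log(1+e^{-b})$ we get
\begin{equation}\label{eq:id}
c'(b) \log 2 = -b \eta'(b) = \frac{b}{4\cosh^2(b/2)}, \qquad
c(b) \log 2 + b \eta(b) = \frac{\gamma(b)}{2}.
\end{equation}
Let $b_1 = \sqrt{8 \log 2}$. Since $1 - x^2 \leq \cosh^{-2} x \leq 1$,
\begin{equation}\label{eq:c}
\Bigl(1 - \frac{b^2}{8}\Bigr) \frac{b^2}{b_1^2} \leq c(b) \leq \frac{b^2}{b_1^2}.
\end{equation}
Also $\gamma(b) = b - 2\log\cosh(b/2)$, so that $\gamma(b) \leq b$ and
$\gamma(b)/b \to 1$ when $b \to 0$.

We write $H$ for Shannon's entropy. The odds ratio of a distribution
$(\pi_{jk})$ on $\{0,1\}^2$ is $\pi_{00}\pi_{11}/(\pi_{01}\pi_{10})$.

\begin{lemma}\label{lem:odds}
If the distribution of $(y,v) \in \{0,1\}^2$ has positive weights and odds ratio
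$e^{2b}$, where $b>0$, then $H(v) - H(v \,|\, y) \leq c(b) H(v)$.
\end{lemma}

\begin{proof}
Let $p = p(s) = e^s/(2\cosh s)$, $q = 1-p$, $L = \log(2 \cosh s)$ and
$$
g(s) = \Psi[p(s)] \cosh s = L \cosh s - s \sinh s .
$$
We claim that the even function $K = -(\log g)''$ is non negative and non
increasing in $\lvert s \rvert$. Indeed $g' = L \sinh s - s \cosh s$,
$g'' = g - 1/\cosh s$ and $g^2 - g'^2 = L^2 - s^2 = \log p \log q$. As
$\cosh^{-2} s = 4pq$, this gives
$$
K = \frac{4pq}{\Psi(p)} \biggl( 1 - \frac{\log p \log q}{\Psi(p)} \biggr).
$$
Now
$$
\frac{\Psi(p)}{pq} = \sum_{j \geq 1} \frac{p^{j-1} + q^{j-1}}{j}, \qquad
\frac{\Psi(p)}{\log p \log q} = \int_0^1 (p^t + q^t)\, dt .
$$
Both functions of $p$ are symmetric around $\frac12$. The first is convex, and
the second is concave and not less than one. Both factors of $K$ are therefore
non negative and non increasing in $\lvert p - \frac12 \rvert$, which proves the
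claim. We have recovered on the way the known inequality (see \cite{Topsoe} for
this and related bounds)
\begin{equation}\label{eq:topsoe}
\Psi(p) \geq 4 p(1-p) \log 2 .
\end{equation}

By assumption $\PP(v=1 \,|\, y=j) = p(s_j)$, $j = 0,1$, with $s_1 - s_0 = b$.
Moreover $\PP(v = 1) = p(s_*)$ for some $s_* \in (s_0,s_1)$. Let $\ell$ be the
affine function equal to $\Psi$ at $p(s_0)$ and $p(s_1)$, so that
$H(v \,|\, y) = \ell[p(s_*)]$. By strict concavity of $\Psi$, both $\ell(0)$ and
$\ell(1)$ are positive. Hence
$2\ell[p(s)]\cosh s = \ell(1)e^s + \ell(0)e^{-s}$ is proportional to
$\cosh(s-a)$ for some real $a$. The function
$\psi(s) = \log \Psi[p(s)] - \log \ell[p(s)]$ vanishes at $s_0$ and $s_1$, and
$-\psi''(s) = K(s) + \cosh^{-2}(s-a)$. Thus
$$
\log \frac{H(v)}{H(v \,|\, y)} = \psi(s_*)
= \int_{s_0}^{s_1} T(s) \bigl[ K(s) + \cosh^{-2}(s-a) \bigr] ds,
$$
where $T$ is the tent function with base $[s_0,s_1]$ and with its summit at
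$s_*$, of height $(s_1-s_*)(s_*-s_0)/b \leq b/4$.

For $0 \leq t < b/4$, the set $\{T > t\}$ is an interval of length at most
$b - 4t$. The integrals of $K$ and of $\cosh^{-2}(\cdot - a)$ on it are at most
the integrals of $K$ and of $\cosh^{-2}$ on the centered interval of length
$b-4t$. Integrating in $t$, we see that $\psi(s_*)$ is at most its value in the
symmetric case $s_1 = -s_0 = b/2$, $s_* = a = 0$. In that case $H(v) = \log 2$
and $H(v \,|\, y) = \Psi[\eta(b)] = [1-c(b)]\log 2$. Therefore
$H(v \,|\, y) \geq [1-c(b)]H(v)$ in general.
\end{proof}

\begin{lemma}\label{lem:one}
Let $y$ and $v$ be $\{0,1\}$-valued random variables. Let
$(\C{F}_b)_{b \geq \beta}$ be a non decreasing family of sigma algebras which
changes at finitely many values of $b$ only. Then
$$
-\PP(y \neq v) \leq \frac{\log(1+e^{-\beta})}{\beta}
+ \int_\beta^\infty \bigl[ c(b) H(v \,|\, \C{F}_b) - H(y \,|\, \C{F}_b) \bigr]
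\frac{db}{b^2}.
$$
\end{lemma}

\begin{proof}
For $(p,q) \in [0,1]^2$ let
$$
F_b(p,q) = \max \bigl\{ b^{-1} H(y' \,|\, v') - \PP(y' \neq v') \bigr\},
$$
where the maximum is over the couplings of two Bernoulli variables $v'$ and $y'$
with parameters $p$ and $q$. Conditional entropy is concave in the joint
distribution, so $F_b$ is concave. Since $\Psi(u) - bu \leq \log(1+e^{-b})$ for
all $u$, we have $F_b \leq b^{-1}\log(1+e^{-b})$.

When $0<p,q<1$, the couplings $(\pi_{jk})$ form a segment parametrized by
$\pi_{11}$. Along it, the derivative of the maximized quantity is $2$ minus
$b^{-1}$ times the logarithm of the odds ratio. The maximizer is thus unique,
with positive weights and odds ratio $e^{2b}$. By lemma \ref{lem:odds} it
satisfies
$$
H(y' \,|\, v') = H(y') - H(v') + H(v' \,|\, y') \geq \Psi(q) - c(b)\Psi(p).
$$
This also holds when $p$ or $q$ belongs to $\{0,1\}$, the only coupling being
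then the independent one. As a function of $1/b$, $F_b(p,q)$ is a maximum of
affine functions attained at a single point. It is therefore differentiable, and
\begin{equation}\label{eq:dF}
\partial_b F_b(p,q) = -b^{-2} H(y' \,|\, v')
\leq b^{-2}\bigl[c(b)\Psi(p) - \Psi(q)\bigr].
\end{equation}

Consider $\Phi(b) = \EE\, F_b\bigl[\EE(v \,|\, \C{F}_b), \EE(y \,|\, \C{F}_b)\bigr]$.
Where $\C{F}_b$ changes, $\Phi$ can only jump downwards, by Jensen's inequality.
Elsewhere, \eqref{eq:dF} bounds $\Phi'$ by the integrand of the lemma. Finally
$\Phi(b) \geq -\PP(y \neq v)$, because the conditional distribution of $(y,v)$
given $\C{F}_b$ is one of the competing couplings. We conclude by integrating
from $\beta$ to infinity.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cube}]
Let $(Y,V)$ be any random element of $\{0,1\}^n \times A$. Let us fix the values
of $U_1, \dots, U_n$, write $S = S(c(b))$, and put
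$$
\C{F}_b^i = \sigma\bigl( V_{S \cap [1,i-1]}, Y_{i+1}^n \bigr), \qquad
\Gamma_i = H\bigl( V_{S \cap [1,i]}, Y_{i+1}^n \bigr).
$$
By the chain rule,
$$
\Gamma_i - \Gamma_{i-1}
= \mathbf{1}(i \in S) H(V_i \,|\, \C{F}_b^i) - H(Y_i \,|\, \C{F}_b^i).
$$
Moreover $\Gamma_0 = H(Y)$ and $\Gamma_n = H(V_S) \leq \log \lvert A_S \rvert$.
The sigma algebra $\C{F}_b^i$ does not depend on $U_i$. Summing in $i$ and
averaging in $U$ therefore gives
$$
\EE_U \sum_{i=1}^n
\bigl[ c(b) H(V_i \,|\, \C{F}_b^i) - H(Y_i \,|\, \C{F}_b^i) \bigr]
\leq \EE \log \lvert A_{S(c(b))} \rvert - H(Y).
$$
For fixed $U$ and $i$, lemma \ref{lem:one} applies to $Y_i$, $V_i$ and
$(\C{F}^i_b)_{b \geq \beta}$. We sum these inequalities, average in $U$ and
multiply by $\beta$, to obtain
$$
H(Y) - \beta\, \EE \dist(Y,V) \leq n \log(1+e^{-\beta}) + D_A(\beta).
$$

Let $V$ be a point of $A$ closest to $Y$. If the distribution of $Y$ is
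proportional to $\exp[-\beta \dist(y,A)]$, the left-hand side is the logarithm
of the sum in \eqref{eq:cube}, which proves \eqref{eq:cube}. If
$Y_i = (1+\sigma_i)/2$, we get
$$
\frac{n\gamma(\beta)}{2\beta} - \EE \dist(Y,A) \leq \frac{D_A(\beta)}{\beta}.
$$
As $\sum_i \sigma_i v_i = \sum_i Y_i - \dist(Y,v)$, letting $\beta \to 0$
proves \eqref{eq:rad}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:vc}]
The function $G_h(t) = t\, \Psi(\min\{h/t,\frac12\})$ is a profile. Its
derivative is $\log 2$ for $t \leq 2h$ and $\log[t/(t-h)]$ for $t \geq 2h$. By
Sauer's lemma and the entropy bound on binomial sums,
$\log \lvert A_S \rvert \leq G_h(\lvert S \rvert)$. By Jensen's inequality and
\eqref{eq:c}, the right-hand side of \eqref{eq:rad} is at most
$$
\int_0^\infty G_h\Bigl(\frac{nb^2}{b_1^2}\Bigr) \frac{db}{b^2}
= \frac{\sqrt n}{2b_1} \int_0^\infty \frac{G_h(t)}{t^{3/2}}\, dt
= \frac{2\sqrt{n}}{b_1} \int_0^\infty \sqrt t\, \lvert G_h''(t) \rvert\, dt
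= \frac{2\sqrt{hn}}{b_1} \int_2^\infty \frac{dt}{(t-1)\sqrt t}.
$$
The last integral is $2\log(1+\sqrt2)$, which gives $C_{\mathrm{VC}}$.

For the lower bound, let $A$ be the set of sequences changing value at most
$h-1$ times, which has VC dimension $h$. Fix an integer $k$ and let
$n = hk(k+1)$. Run the random walk with steps $\sigma_i$ until it first lies $k$
below its running maximum. If $\Delta_t$ is the gap to the maximum at time $t$,
then $\Delta_t(\Delta_t+1) - t$ is a martingale, so this phase has mean duration
$k(k+1)$. By Wald's identity the maximum has mean $k$. Put $v_i = 1$ up to the
time of the maximum and $v_i = 0$ afterwards. The phase then contributes $2k$ on
average to $\sum_i \sigma_i(2v_i-1)$.

Start a second phase with the signs and the values $0$ and $1$ exchanged, and so
on. Each phase uses at most one change of value. When $h \to \infty$, the law of
large numbers shows that $h-1$ phases take time $n + o(h)$ and contribute
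$2kh + o(h)$. We truncate or prolong $v$ to length $n$. Since
$\EE \sum_i \sigma_i = 0$, the Rademacher average of $A$ is at least
$kh - o(h) = [\sqrt{k/(k+1)} - o(1)]\sqrt{hn}$, and $k$ is arbitrary.
\end{proof}

\section{The inductive setting}\label{sec:ind}

\begin{thm}\label{thm:learn}
For any model and any $\beta > 0$ there is a randomized rule $\hat f$ such that,
for any $P$ and any profile $G$ satisfying $\C{H}_P \leq G$,
$$
\EE\, R(\hat f) \leq \frac{\beta}{\gamma(\beta)}
\biggl\{ R^* + \frac1N \int_\beta^\infty G\bigl[Nc(b)\bigr] \frac{db}{b^2} \biggr\}.
$$
\end{thm}

Letting $\beta \to 0$, we see that the minimax excess risk of any model of VC
dimension $h$ is at most $C_{\mathrm{VC}}\sqrt{h/N}$, for all $h$ and $N$. For a
numerical illustration we borrow the values $N = 1000$ and $h = 10$ from
\cite{Catoni}. The minimax excess risk is then less than $0.15$. If
$R^* \leq 0.2$, the choice $\beta = 0.8$ gives $\EE\, R(\hat f) \leq 0.333$.

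The next lemma extends the bound of Vovk \cite{Vovk} and of Cesa-Bianchi et al.\
\cite{CFHHSW} for a finite set of experts, where $\log \lvert A \rvert$ stands in
place of $D_A(\beta)$. We apply their prediction step to the normalized maximum
likelihood distribution of Shtarkov \cite{Shtarkov}.

\begin{lemma}\label{lem:seq}
Given $A \subset \{0,1\}^n$ and $\beta>0$, there is a randomized way to predict
each $y_i$ from $y_1^{i-1}$ whose expected number of errors on any
$y \in \{0,1\}^n$ is at most $[\beta \dist(y,A) + D_A(\beta)]/\gamma(\beta)$.
\end{lemma}

\begin{proof}
Let $Q$ be the probability distribution proportional to
$\exp[-\beta\dist(y,A)]$. Changing one coordinate multiplies $Q(y)$ by at most
$e^\beta$, so $Q(z \,|\, y_1^{i-1}) \leq 1 - \eta(\beta)$ for $z = 0,1$. The
numbers
$$
\ell_i(z) = \frac{1}{\gamma(\beta)} \log \frac{1-\eta(\beta)}{Q(z \,|\, y_1^{i-1})}
$$
are thus non negative, and
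$\ell_i(0) + \ell_i(1) \geq \gamma(\beta)^{-1}\log\{4[1-\eta(\beta)]^2\} = 1$.
Predict $1$ with probability $\ell_i(0)/[\ell_i(0)+\ell_i(1)]$. The probability
of an error is at most $\ell_i(y_i)$, and by \eqref{eq:cube}
\[
\gamma(\beta) \sum_{i=1}^n \ell_i(y_i) = -\log Q(y) - n\log(1+e^{-\beta})
\leq \beta \dist(y,A) + D_A(\beta). \qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:learn}]
Let $n = N+1$. To classify a new pattern, insert it in the sequence $X_1^N$ at a
uniformly random position. Let $A$ be the trace of the model on the $n$ patterns,
and predict the missing label from the preceding ones as in lemma \ref{lem:seq}.
By exchangeability, $n\, \EE\, R(\hat f)$ is the expected number of errors of
the sequential predictor on an i.i.d.\ sample of size $n$. For such a sample
$\EE \dist(Y_1^n,A) \leq nR^*$. Moreover, $G$ being concave with $G(0)=0$,
\[
\frac1n \EE \log \lvert A_{S(\lambda)} \rvert
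= \frac1n \EE\, \C{H}_P\bigl(\lvert S(\lambda) \rvert\bigr)
\leq \frac{G(n\lambda)}{n} \leq \frac{G(N\lambda)}{N}. \qedhere
\]
\end{proof}

Since $\beta/\gamma(\beta) \geq 1$, the upper bound of theorem \ref{thm:main}
follows. The two integrals in \eqref{eq:J} are equal by an integration by parts
and \eqref{eq:id}. Inequality \eqref{eq:gauss} follows from \eqref{eq:c} and the
change of variables $t = Nb^2/b_1^2$. Letting $\beta \to 0$ shows that
$B_N(G,\rho) \leq J_N(G)$. On the other hand, by \eqref{eq:id},
$$
\frac1N \int_0^\beta G\bigl[Nc(b)\bigr] \frac{db}{b^2}
\leq \log 2 \int_0^\beta c(b) \frac{db}{b^2} = \frac12 - \frac{\gamma(\beta)}{2\beta}.
$$
When $\rho = \frac12$, the quantity minimized in the definition of $B_N$ is
therefore at least $\beta J_N(G)/\gamma(\beta)$. Hence
$B_N(G,\frac12) = J_N(G)$.

\section{Optimality of the entropy term}\label{sec:low}

We now prove the lower bound of theorem \ref{thm:main}. The least favourable
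model is a product of random codes. Each of them is observed through a label
noise at which it just fails to be decodable. We first choose how much mass to
give to each noise level.

\begin{dfn}
A measure $\mu$ on $[0,\frac12)$ is \emph{admissible} if its total mass
$\lvert \mu \rvert$ is at most one, $\int u\, \mu(du) \leq \rho$, and
\begin{equation}\label{eq:adm}
\log 2 \int \min\bigl\{t, N\kappa(u)\bigr\}\, \mu(du) \leq G(t), \qquad t \geq 0.
\end{equation}
Its \emph{gain} is $\C{E}(\mu) = \int (\frac12 - u)\, \mu(du)$.
\end{dfn}

\begin{lemma}\label{lem:dual}
There is an admissible $\mu$ such that $\C{E}(\mu) \geq B_N(G,\rho)$.
\end{lemma}

\begin{proof}
If $\rho = 0$, put the mass $G(N)/(N\log 2)$ at $u = 0$, and let
$\beta \to \infty$ in the definition of $B_N$. Assume now that $\rho>0$.

As $G$ is a profile, there is a measure $\nu$ on $[0,\frac12)$, of mass at most
one, such that $\nu\{u : N\kappa(u) > t\} = G'(t+)/\log 2$ for $0 \leq t < N$. It
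satisfies \eqref{eq:adm}, with equality for $t \leq N$. When
$u \leq \eta(\beta)$, an integration by parts and \eqref{eq:id} give
\begin{equation}\label{eq:block}
\log 2 \int_\beta^\infty \min\bigl\{c(b),\kappa(u)\bigr\} \frac{db}{b^2}
= \frac{c(\beta)\log 2}{\beta} + \eta(\beta) - u = \frac{\gamma(\beta)}{2\beta} - u.
\end{equation}
Letting $\beta \to 0$ and integrating in $u$, we find that
$\C{E}(\nu) = J_N(G) \geq B_N(G,\rho)$. This settles the case when
$\int u\, \nu(du) \leq \rho$.

Otherwise, let $\nu_\beta$ be the image of the measure
$\min\{1,\kappa(u)/c(\beta)\}\,\nu(du)$ under the map
$u \mapsto \min\{u,\eta(\beta)\}$. When $\kappa(u) \leq c(\beta)$,
$$
\frac{\kappa(u)}{c(\beta)} \min\{t,Nc(\beta)\} \leq \min\{t,N\kappa(u)\},
$$
with equality for $t \geq Nc(\beta)$. So $\nu_\beta$ satisfies \eqref{eq:adm},
with equality for $Nc(\beta) \leq t \leq N$. The function
$\beta \mapsto \int u\, \nu_\beta(du)$ is continuous, and tends to
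$\int u\,\nu(du) > \rho$ at zero and to $0$ at infinity. Choose $\beta$ where it
is equal to $\rho$. Then $\nu_\beta$ is admissible, and integrating
\eqref{eq:block} with respect to $\nu_\beta$ gives
$$
\rho + \frac1N \int_\beta^\infty G\bigl[Nc(b)\bigr] \frac{db}{b^2}
= \frac{\gamma(\beta)}{2\beta} \lvert \nu_\beta \rvert .
$$
Hence $B_N(G,\rho) \leq \frac12 \lvert \nu_\beta \rvert - \rho = \C{E}(\nu_\beta)$.
\end{proof}

\begin{proposition}\label{prop:low}
For any $\delta \in (0,\frac14]$ there is a constant $C'_\delta$, depending on
$\delta$ only, such that for any admissible $\mu$,
$$
\C{M}_N(G,\rho) \geq (1-\delta)^2\bigl(1-\sqrt{3\delta}\bigr)\, \C{E}(\mu)
- C'_\delta \biggl( \sqrt{\frac{\rho}{N}} + \frac1N \biggr).
$$
\end{proposition}

\begin{proof}
Let $a_j = N(1-\delta)^j$. The intervals
$I_j = \{u : a_j < N\kappa(u) \leq a_{j-1}\}$, $j \geq 1$, form a partition of
$[0,\frac12)$. We ignore those of measure zero. Let $w_j = \mu(I_j)$, let
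$u_j \in I_j$ be the barycenter of $\mu$ on $I_j$, and let $k_j = a_jw_j$. Then
$$
\C{E}(\mu) = \sum_j w_j(\tfrac12-u_j), \qquad \sum_j w_ju_j \leq \rho .
$$
Let $\C{J} = \{j : k_j \geq k_0\}$, where $k_0$ is a large number depending only
on $\delta$. This set is finite.

\smallskip
\emph{The model.} For $j \in \C{J}$ let $M_j = 2^{\lfloor k_j \rfloor}$ and
$\C{X}_j = \{0,1\}^{M_j}$. The pattern space is the disjoint union of the
$\C{X}_j$ and of one more point, at which the label and all the rules are zero.
The distribution of $X$ spreads the mass $w_j' = (1-\delta)^2w_j$ uniformly on
$\C{X}_j$ and puts the rest on the extra point. Let
$\Theta = \prod_{j \in \C{J}} \{1,\dots,M_j\}$, and let $f_\theta(x)$ be the
coordinate $x(\theta_j)$ when $x \in \C{X}_j$. Under $P_\theta$, the label of
$x \in \C{X}_j$ differs from $f_\theta(x)$ with probability $u_j$. Thus
$f_\theta$ is the Bayes rule and $R^* = \sum_{\C{J}} w_j'u_j \leq \rho$.

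On $m_j$ points of $\C{X}_j$ the model has at most $2^{\min\{m_j,k_j\}}$ traces.
By Jensen's inequality and \eqref{eq:adm},
$$
\C{H}_{P_\theta}(m) \leq \log 2 \sum_{j \in \C{J}} w_j \min\{m,a_j\} \leq G(m).
$$
All the $P_\theta$ are therefore allowed in the definition of $\C{M}_N(G,\rho)$.

\smallskip
\emph{The Bayes risk.} Draw $\theta$ uniformly and fix $j \in \C{J}$. For
$1 \leq l \leq M_j$, let $L(l)$ be the product, over the sample points
$X_i \in \C{X}_j$, of $2(1-u_j)$ if $X_i(l) = Y_i$ and of $2u_j$ otherwise. Let
$\bar L = M_j^{-1}\sum_l L(l)$. The posterior distribution of $\theta_j$ is
$\pi(l) = L(l)/(M_j\bar L)$. The variable $\bar L$ is the density of the sample
with respect to the distribution in which the labels on $\C{X}_j$ are replaced
by fair coins. Consequently $\PP(\bar L \leq \delta) \leq \delta$.

The variable $\log_2 L(\theta_j)$ is a sum of $N$ i.i.d.\ terms. Its mean is
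$Nw_j'\kappa(u_j) \leq (1-\delta)k_j$, and its variance is at most $c_0k_j$,
where
$$
c_0 = \sup_{0 \leq u < 1/2}
\frac{(1-u)\bigl[\log_2(2-2u)\bigr]^2 + u\bigl[\log_2(2u)\bigr]^2}{\kappa(u)}.
$$
This constant is finite, because the numerator and the denominator are both of
order $(\frac12-u)^2$ near $\frac12$. If $k_0$ is large enough, then
$\log_2(\delta^2M_j) \geq (1-\delta/2)k_j$, and by Chebyshev's inequality
$$
\PP\bigl[L(\theta_j) > \delta^2 M_j\bigr] \leq \frac{4c_0}{\delta^2k_j} \leq \delta.
$$
So $\pi(\theta_j) \leq \delta$ with probability at least $1-2\delta$, and
$\EE \sum_l \pi(l)^2 = \EE\, \pi(\theta_j) \leq 3\delta$.

The coordinates of a new pattern $X \in \C{X}_j$ are independent fair coins.
Hence, for any $\hat f$,
$$
\PP\bigl[\hat f(X) \neq f_\theta(X) \,\big|\, X \in \C{X}_j\bigr]
\geq \frac12 - \frac12 \EE \Bigl\lvert \sum_l \pi(l)\bigl[2X(l)-1\bigr] \Bigr\rvert
\geq \frac{1-\sqrt{3\delta}}{2}.
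$$
A disagreement with $f_\theta$ on $\C{X}_j$ adds $1-2u_j$ to the conditional
error probability. The excess risk, averaged in $\theta$, is thus at least
$$
(1-\delta)^2\bigl(1-\sqrt{3\delta}\bigr) \sum_{j \in \C{J}} w_j(\tfrac12-u_j).
$$

\smallskip
\emph{The omitted indices.} Let $j \notin \C{J}$ and
$s_j = \sqrt{a_j/N} = (1-\delta)^{j/2}$, so that $w_j \leq k_0/(Ns_j^2)$. At most
$\delta^{-1}\log 16$ indices satisfy $s_j > \frac14$, and each of them
contributes at most $8k_0/N$ to $\C{E}(\mu)$. Consider now those such that
$s_j \leq \frac14$. Pinsker's inequality $2(\frac12-u)^2 \leq \kappa(u)\log 2$
gives $\frac12 - u_j \leq s_j$. So $u_j \geq \frac14$, $w_j \leq 4\rho$, and
$$
w_j(\tfrac12-u_j) \leq \min\Bigl\{ \frac{k_0}{Ns_j},\ 4\rho s_j \Bigr\}.
$$
Summing two geometric series, we see that these indices contribute at most
$4(1-\sqrt{1-\delta})^{-1}\sqrt{k_0\rho/N}$ in total.
\end{proof}

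Lemma \ref{lem:dual} and proposition \ref{prop:low}, used with a small enough
$\delta$, complete the proof of theorem \ref{thm:main}.

\begin{rmk}
The lower bound holds even if the distribution of the patterns is known. The
model we have built has at most $\exp[G(N)]$ rules. For
$G(t) = \min\{t,h\}\log 2$ its VC dimension is thus at most $h$. By corollary
\ref{cor:asymp}, the constant $C_{\mathrm{VC}}$ in the bound on the excess risk
of VC classes cannot be lowered below $\sqrt{(\log 2)/2} > 0.588$.
\end{rmk}

\section{Uniform deviations}\label{sec:dev}

In this section $\C{Y}$ is any finite set, and the sample has distribution
$\PP = \bigotimes_{i=1}^N P_i$. Combining \eqref{eq:rad} with the usual
symmetrization would lose a factor two. We avoid this loss by mixing the sample
with a shadow sample in unequal proportions.

Let $(Z_i')_{i=1}^N$ be an independent sample with distribution $\PP$. Let
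$\xi_1, \dots, \xi_N$ be further independent variables, equal to $-3$ with
probability $\frac13$ and to $\frac32$ with probability $\frac23$. Put
$W_i = Z_i$ in the first case and $W_i = Z_i'$ in the second. Let $\C{N}(W_S)$ be
the number of traces of the model on the patterns of $(W_i)_{i \in S}$, and let
$$
\widehat{\C{H}}(\lambda)
= \EE\bigl[ \log \C{N}(W_{S(\lambda)}) \,\big|\, Z_1^N \bigr],
\qquad 0 \leq \lambda \leq 1 .
$$
This function is non decreasing. Recall that $b_1 = \sqrt{8\log 2}$.

\begin{thm}\label{thm:dev}
Let $0 < \beta \leq b_1$, $0<\epsilon<1$ and
$d(\lambda) = \widehat{\C{H}}(\lambda) + \log(\epsilon^{-1})$. With probability
at least $1-\epsilon$, every $\theta \in \Theta$ satisfies
\begin{equation}\label{eq:dev}
R(\theta) - r(\theta) \leq \frac{\beta}{8}
+ \frac1N \int_\beta^{b_1} d\Bigl(\frac{b^2}{b_1^2}\Bigr) \frac{db}{b^2}
+ 1.26\, \frac{d(1)}{N}.
\end{equation}
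Moreover, $\EE \sup_\theta [R(\theta)-r(\theta)]$ is bounded by the same
expression with $\beta = 0$ and $d = \EE\, \widehat{\C{H}}$.
\end{thm}

\begin{cor}\label{cor:dev}
Assume that $\lvert \C{Y} \rvert = 2$ and that the VC dimension is at most
$h \leq N$. Then
$$
\EE \sup_\theta \bigl[R(\theta)-r(\theta)\bigr]
\leq C_{\mathrm{VC}}\sqrt{\frac hN} + 0.84\, \frac hN \log\frac{eN}{h}.
$$
For any fixed $x \in [1,N/h]$, with probability at least $1-\epsilon$, every
$\theta$ satisfies
$$
R(\theta) - r(\theta) \leq \sqrt{\frac hN} \biggl( \frac{b_1\sqrt x}{8}
+ \frac{3 + \log x + h^{-1}\log(\epsilon^{-1})}{b_1\sqrt x} \biggr)
+ 0.84\, \frac{h\log(N/h) + \log(\epsilon^{-1})}{N}.
$$
\end{cor}

We return to the example $N = 1000$, $h = 10$, with $\epsilon = 0.01$ and
$r(\theta) = 0.2$. The choice $x = 3$ gives $R(\theta) \leq 0.406$. The best
inductive bound in \cite{Catoni} is $0.4213$, and Vapnik's exceeds $0.61$. For
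$N = 10^6$ we get $0.2053$, whereas one step of chaining gives the transductive
bound $0.20672$ in \cite{Catoni}. Since \eqref{eq:dev} has no variance term, the
bounds of \cite{Catoni} remain preferable when $r(\theta)$ is small.

The proportion $\frac13$ comes from the next lemma. The case $\lambda = 0$ is the
inequality used in the classical proof of Pinsker's inequality \cite{Kemperman}.

\begin{lemma}\label{lem:phi}
Let $\varphi(t) = t\log t - t + 1$. For $t \geq 0$ and $0 \leq \lambda \leq 1$,
$$
\varphi(t) - \lambda\, \varphi\Bigl(\frac{t+2}{3}\Bigr)
\geq \Bigl(1 - \frac{\lambda}{8}\Bigr) \frac{3(t-1)^2}{2(t+2)}.
$$
\end{lemma}

\begin{proof}
Both sides are affine in $\lambda$, and vanish at $t=1$ together with their first
derivatives in $t$. It is enough to compare the second derivatives for
$\lambda = 0$ and $\lambda = 1$. For $\lambda = 0$ we need $(t+2)^3 \geq 27t$,
which is the inequality between arithmetic and geometric means. For $\lambda = 1$
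we need $16(t+3)(t+2)^2 \geq 567t$. With $t = 1+x$, the difference is
$9 - 39x + (160+16x)x^2 \geq 9 - 39x + 144x^2 > 0$.
\end{proof}

The following lemma is a quadratic counterpart of lemma \ref{lem:one}.

\begin{lemma}\label{lem:quad}
Let $\xi \in [-3,\frac32]$ be a centered random variable and let $v$ be a
$\{0,1\}$-valued one. Let $(\C{G}_b)_{\beta \leq b \leq b_1}$ be a non decreasing
family of sigma algebras with finitely many changes. Put
$x_b = \EE(\xi \,|\, \C{G}_b)$, $m_b = \EE(v \,|\, \C{G}_b)$,
$\lambda = b^2/b_1^2$ and
$$
Q(b) = \frac12 \Bigl(1-\frac{\lambda}{8}\Bigr) \EE (x_b^2)
+ \frac{b^2}{2} \EE\bigl[m_b(1-m_b)\bigr].
$$
Then
$$
\EE(\xi v) \leq \frac{\beta}{8}
+ \int_\beta^{b_1} \Bigl( \frac{1}{b^2} + \frac{1}{7b_1^2} \Bigr) Q(b)\, db
+ \frac{9-b_1}{b_1^2}\, Q(b_1).
$$
\end{lemma}

\begin{proof}
Consider
\begin{align*}
\Phi(b) & = \frac b8 - \frac{1}{2b} \EE\Bigl\{ \bigl[x_b - b(m_b-\tfrac12)\bigr]^2 \Bigr\}\\
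& = \EE\bigl[x_b(m_b-\tfrac12)\bigr] - \frac{\EE(x_b^2)}{2b}
+ \frac b2 \EE\bigl[m_b(1-m_b)\bigr].
\end{align*}
The first expression shows that $\Phi(\beta) \leq \beta/8$. It also shows, by
Jensen's inequality, that $\Phi$ can only jump downwards. Between the jumps,
$$
\Phi'(b) = \frac{\EE(x_b^2)}{2b^2} + \frac12\EE\bigl[m_b(1-m_b)\bigr]
\leq \Bigl(1+\frac{\lambda}{7}\Bigr)\frac{Q(b)}{b^2},
$$
because $(1+\lambda/7)(1-\lambda/8) \geq 1$.

The conditional covariance of $\xi$ and $v$ given $\C{G}_b$ is $m_b(1-m_b)$ times
a difference of two conditional means of $\xi$. It is thus at most
$\frac92m_b(1-m_b)$. Taking $b = b_1$, we obtain
$$
\EE(\xi v) = \EE\bigl[\xi(v-\tfrac12)\bigr]
\leq \Phi(b_1) + \frac{\EE(x_{b_1}^2)}{2b_1}
+ \frac{9-b_1}{2}\EE\bigl[m_{b_1}(1-m_{b_1})\bigr].
$$
The last two terms add up to at most $(9-b_1)Q(b_1)/b_1^2$, since
$b_1 \leq \frac78(9-b_1)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:dev}]
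Let us draw $Z_1^N$ from a distribution $\QQ$ with a bounded density with respect
to $\PP$, leaving the distribution of the auxiliary variables unchanged. Let
$\hat\theta$ be a measurable function of $Z_1^N$, and let $V_i \in \{0,1\}$ be
the loss of $f_{\hat\theta}$ on the pair $W_i$. By the definition of $\xi_i$,
\begin{equation}\label{eq:xi}
\sum_{i=1}^N \EE_\QQ(\xi_iV_i)
= N\, \EE_\QQ\bigl[R(\hat\theta) - r(\hat\theta)\bigr].
\end{equation}
Fix $U$, and write $\lambda = b^2/b_1^2$ and $S = S(\lambda)$. Let $\C{F}_b^i$ be
generated by $(W_j,V_j)_{j \in S, j<i}$ and $Z_{i+1}^N$. Let $\C{G}_b^i$ be
generated by $\C{F}_b^i$ and $W_i$. Let $Q_i(b)$ be the quantity of lemma
\ref{lem:quad} for $\xi_i$, $V_i$ and $\C{G}_b^i$. We claim that
\begin{equation}\label{eq:sumQ}
\EE_U \sum_{i=1}^N Q_i(b) \leq d_\QQ(\lambda), \qquad \text{where }
d_\QQ(\lambda) = \EE_\QQ\, \widehat{\C{H}}(\lambda) + \C{K}(\QQ,\PP)
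\end{equation}
and $\C{K}$ is the Kullback divergence.

Consider the vector made of $(W_j,V_j)_{j \in S, j \leq i}$ and $Z_{i+1}^N$. It
has a bounded density with respect to the product measure that uses $P_j$ for
$W_j$ or $Z_j$, and the counting measure for $V_j$. Let $-\Gamma_i$ be the
expected logarithm of this density, which is finite. We have
$\Gamma_0 = -\C{K}(\QQ,\PP)$. Since divergences are non negative,
$$
\Gamma_N \leq H(V_S \,|\, W_S) \leq \EE_\QQ \log \C{N}(W_S).
$$

Let $g$ be the conditional density of $Z_i$ given $\C{F}_b^i$, with respect to
$P_i$. The pair $(\xi_i,Z_i')$ is independent of $(\C{F}_b^i, Z_i)$. Hence $W_i$
has conditional density $(g+2)/3$, and by Bayes' rule
$$
\EE_\QQ(\xi_i \,|\, \C{G}_b^i) = \frac{3[1-g(W_i)]}{g(W_i)+2}, \qquad
\EE_\QQ\bigl[\EE_\QQ(\xi_i \,|\, \C{G}_b^i)^2\bigr]
= \EE_\QQ \int \frac{3(g-1)^2}{g+2}\, dP_i .
$$
The chain rule gives
$$
\Gamma_i - \Gamma_{i-1} = \EE_\QQ \int \varphi(g)\, dP_i
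+ \mathbf{1}(i \in S) \biggl[ H(V_i \,|\, \C{G}_b^i)
- \EE_\QQ \int \varphi\Bigl(\frac{g+2}{3}\Bigr) dP_i \biggr].
$$
Averaging in $U_i$ replaces the indicator by $\lambda$ and changes nothing else.
By lemma \ref{lem:phi}, inequality \eqref{eq:topsoe} and the identity
$4\lambda\log 2 = b^2/2$, this average is at least $Q_i(b)$. Summing in $i$ and
averaging in $U$ proves \eqref{eq:sumQ}.

We now apply lemma \ref{lem:quad} to each term of \eqref{eq:xi}, average in $U$
and use \eqref{eq:sumQ}. As $d_\QQ$ is non decreasing and
$(9-b_1)/b_1^2 + 1/(7b_1) < 1.26$, we get
\begin{equation}\label{eq:Q}
\EE_\QQ\bigl[R(\hat\theta)-r(\hat\theta)\bigr] \leq \frac{\beta}{8}
+ \frac1N \int_\beta^{b_1} d_\QQ\Bigl(\frac{b^2}{b_1^2}\Bigr) \frac{db}{b^2}
+ 1.26\, \frac{d_\QQ(1)}{N}.
\end{equation}

To prove the bound in expectation, take $\QQ = \PP$, let $\hat\theta$ be an
approximate maximizer of $R-r$, and let $\beta \to 0$. Suppose next that the
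event on which \eqref{eq:dev} fails for some $\theta$ has probability greater
than $\epsilon$. Let $\QQ$ be $\PP$ conditioned on this event, so that
$\C{K}(\QQ,\PP) < \log(\epsilon^{-1})$, and let $\hat\theta$ violate
\eqref{eq:dev}. Taking the expectation under $\QQ$ contradicts \eqref{eq:Q}.
\end{proof}

\begin{rmk}
Replacing $V_i$ by $1-V_i$ gives the same bounds for $r(\theta) - R(\theta)$.
\end{rmk}

\begin{proof}[Proof of corollary \ref{cor:dev}]
We have $\widehat{\C{H}}(\lambda) \leq G_h(N\lambda)$, and
$G_h(t) \leq h\log(et/h)$ for $t \geq h$. The integral of
$b^{-2}G_h(Nb^2/b_1^2)$ on $(0,\infty)$ is $C_{\mathrm{VC}}\sqrt{hN}$, and its
part beyond $b_1$ is at least $G_h(N)/b_1$. The first statement follows, since
$1.26 - 1/b_1 < 0.84$.

For the second one, take $\beta = b_1\sqrt{xh/N}$ and
$\Lambda(b) = h\log[eNb^2/(hb_1^2)] + \log(\epsilon^{-1})$. The integral in
\eqref{eq:dev} is at most
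$$
\int_\beta^{b_1} \Lambda(b)\frac{db}{b^2}
= \frac{\Lambda(\beta)+2h}{\beta} - \frac{\Lambda(b_1)+2h}{b_1},
$$
and we conclude using $1.26 - 1/b_1 < 0.84 < 2/b_1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:unif}]
If $\hat\theta$ minimizes $r$, then $\EE\, r(\hat\theta) \leq R^*$, which gives
the first inequality. For the second one, note that $W_1^N$ has distribution
$P^{\otimes N}$, so that $\EE\, \widehat{\C{H}}(\lambda) \leq G(N\lambda)$. For
$\lambda = b^2/b_1^2 \leq 1$, the concavity of $G$ and \eqref{eq:c} give
$$
G(N\lambda) - G\bigl[Nc(b)\bigr]
\leq \Bigl(1-\frac{c(b)}{\lambda}\Bigr) G(N\lambda) \leq \frac{b^2}{8}\, G(N).
$$
Theorem \ref{thm:dev} therefore yields
$\C{U}_N(G) \leq J_N(G) + (b_1/8 + 1.26)\,G(N)/N$, and $b_1/8 < 0.3$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:asymp}]
In case (i) let $K = N/d$. By \eqref{eq:c} and dominated convergence,
$$
\sqrt K\, J_N(G) = \int_0^\infty \bar G\bigl[Kc(s/\sqrt K)\bigr]\frac{ds}{s^2}
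\longrightarrow \int_0^\infty \bar G\Bigl(\frac{s^2}{b_1^2}\Bigr)\frac{ds}{s^2}
= \frac{1}{2b_1}\int_0^\infty \frac{\bar G(t)}{t^{3/2}}\,dt .
$$
The convergence of the last integral implies that $\bar G(K) = o(\sqrt K)$. Thus
both $G(N)/N$ and $N^{-1/2}$ are negligible compared with $J_N(G)$, and theorems
\ref{thm:main} and \ref{thm:unif} apply.

In case (ii) we use the second integral in \eqref{eq:J}. Near $\frac12$ we have
$\kappa(u) \sim 2(\frac12-u)^2/\log 2$. Hence
$G'[N\kappa(u)] = \alpha a[N\kappa(u)]^{\alpha-1}$, except on an interval ending
at $\frac12$ whose length and contribution are $O(N^{-1/2})$. This gives the
stated equivalents for $J_N(G)$. They dominate $N^{-1/2}$, and also $G(N)/N$ when
$\alpha = \frac12$.
\end{proof}

\end{document}
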